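\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exmp}[prop]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HC}{\mathcal{H}_{\infty}}

\begin{document}
\title[Quasi-uniform limits and spectral invariants]{Quasi-uniform limits of Hamiltonian paths and the Oh-Schwarz spectral invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $C^0$-continuity of spectral invariants survives when the flows are left uncontrolled on a set of less than half the dimension. On a closed monotone symplectic $2n$-manifold with rational symplectic class, the spectral invariants of Hamiltonians vanishing on a ball are continuous for convergence which is uniform only outside sets of small $d$-dimensional Hausdorff content, for every $d<n$. This is false for every $d>n$. In particular, spectral invariants extend to a class of discontinuous flows.

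On $\R^{2n}$ we prove a Lipschitz estimate, for time-one maps, at the critical exponent $d=n$. It implies
$$\Vert\phi\Vert_\gamma\le C\,\Vert\phi-Id\Vert_{W^{s,p}}^{p/(p+n)}\qquad\text{when } sp>n,$$
although $W^{s,p}$ controls the $C^0$-distance only when $sp>2n$.
\end{abstract}
\maketitle

\section{{\bf Introduction}}

Viterbo \cite{V} proved that the spectral norm on $\R^{2n}$ is $C^0$-continuous. On closed manifolds, Seyfaddini \cite{Se1} bounded the spectral invariants of a Hamiltonian which vanishes on a ball by the $C^0$-size of its flow, and deduced continuity of the spectral norm on surfaces. The latter result has been extended to aspherical manifolds \cite{BHS}, to $\mathbb{C}P^n$ \cite{Sh} and to negative monotone manifolds \cite{Kaw}.

All of these theorems require control of the map at every point. Control outside a set of small volume is not enough; the flexibility of Hamiltonian diffeomorphisms for convergence in measure goes back to Katok \cite{Kat}. This paper locates the transition between the two behaviors: it takes place at exceptional sets of half the dimension. Our exceptional sets may be dense, and nothing is assumed about where the flow sends them. Related questions about the size of a set have been studied for non-squeezing in \cite{SSVZ} and for displaceability in \cite{GZ}.

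Section \ref{prelim} fixes conventions and section \ref{main} states the results. Closed manifolds are treated in section \ref{closed}, Euclidean space in section \ref{euclid}, and Sobolev norms in section \ref{sobolev}.

\subsection{Preliminaries on spectral invariants}\label{prelim}
We use the conventions of \cite{Se1}. Thus $(M,\omega)$ is closed, connected and of dimension $2n$, $dH_t=\iota_{X_H}\omega$, and a capped loop has action $-\int H(t,z(t))\,dt-\int_u\omega$. The Hamiltonians $H\#G=H+G\circ(\phi^t_H)^{-1}$ and $\bar H=-H\circ\phi^t_H$ generate $\phi^t_H\phi^t_G$ and $(\phi_H^t)^{-1}$. The spectral invariants $\rho(H;a)$, $a\in QH^*(M)\setminus\{0\}$, of Schwarz \cite{Sc} and Oh \cite{Oh} satisfy:
\begin{enumerate}
\item $\rho(0;1)=0$, and $\rho(H+c;a)=\rho(H;a)-c$ for constant $c$.
\item $\rho(H\circ\psi;1)=\rho(H;1)$ for every symplectomorphism $\psi$.
\item $\rho(H\#G;a*b)\le\rho(H;a)+\rho(G;b)$.
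\item $\rho(H;a)-\rho(G;a)\le\int_0^1\max_M(G_t-H_t)\,dt$. In particular $\rho$ is continuous and non-increasing in $H$.
\end{enumerate}

We call $M$ \emph{monotone} if $c_1=\tau[\omega]$ on $\pi_2(M)$ for some $\tau\in\R$, which may be positive, negative or zero. We call it \emph{rational} if $[\omega]\in H^2(M;\mathbb{Q})$. For such manifolds we also have the following; cf.\ \cite{GG}.
\begin{enumerate}
\item[(5)] For every $H$, $\rho(H;1)$ is the action of a capped $1$-periodic orbit whose mean index has absolute value at most $2n$.
\end{enumerate}
Indeed, for non-degenerate $H$ the value is attained at an orbit of Conley-Zehnder index $\pm n$ \cite{U}, and this index is within $n$ of the mean index \cite{SZ}. For general $H$ one approximates and passes to a convergent subsequence of orbits. Their actions are bounded, so rationality and monotonicity allow one to keep the area and the Chern number of the capping sphere fixed.

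The group $Ham_c(\R^{2n})$ carries a spectral invariant $\rho\geq0$ with $\rho(Id)=0$ which satisfies the analogues of (3) and (4); see \cite{V,FS}. The number $\rho(\phi)$ is the action of a fixed point of $\phi$. Moreover $\rho(\phi^1_H)$ is at most twice the displacement energy of the support of $H$, and it is positive if $H$ is autonomous, non-positive and not identically zero. We set $\Vert\phi\Vert_\gamma=\rho(\phi)+\rho(\phi^{-1})$.

\subsection{Main Results}\label{main}
Fix a Riemannian metric. For $d>0$, the \emph{Hausdorff content} $\HC^d(E)$ of a set $E$ is the infimum of $\sum r_i^d$ over countable covers of $E$ by open balls of radii $r_i$. For two paths of diffeomorphisms put
$$D_d(\phi^t,\psi^t)=\inf\Big\{\delta>0:\ \HC^d\big(\{x:\max_t dist(\phi^t(x),\psi^t(x))>\delta\}\big)\le\delta^d\Big\}.$$
The same formula without $t$ defines $D_d(\phi,\psi)$ for two diffeomorphisms. This quantity is bounded by the uniform distance, and $D_{2n}$ describes convergence in measure.

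\subsubsection{{\bf Continuity below half the dimension}}
In the next two theorems $M$ is rational and monotone, $B\subset M$ is an open ball, and $0<d<n$.

\begin{thm}\label{T1}
Suppose that $G$ vanishes on $B$ and let $\epsilon>0$. There exists $\delta>0$ such that, if $H$ vanishes on $B$ and $D_d(\phi^t_G,\phi^t_H)<\delta$, then
$$|\rho(G;a)-\rho(H;a)|\le\epsilon\qquad\text{for all } a\neq 0.$$
\end{thm}

Example \ref{sharp} shows that for $d>n$ this fails on every such manifold.

\subsubsection{{\bf Spectral invariants of discontinuous flows}}
The limit need not be smooth, or even continuous.

\begin{defn}
A sequence $\phi^t_{H_i}$ \emph{converges $d$-quasi-uniformly} to a family of maps $f^t:M\to M$ if, for every $\eta>0$, there is a set $E$ with $\HC^d(E)<\eta$ such that $\phi^t_{H_i}\to f^t$ uniformly on $[0,1]\times(M\setminus E)$ and each $f^t$ is injective on $M\setminus E$.
\end{defn}

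Write $H^s(t,x)=sH(st,x)$. The function $s\mapsto\rho(H^s;1)$ is Oh's spectral wave front function; see \cite{Se1}.

\begin{thm}\label{T2}
Suppose that the $H_i$ vanish on $B$ and that $\phi^t_{H_i}$ converges $d$-quasi-uniformly to $f^t$. Then $\rho(H_i^s;a)$ converges, uniformly in $s\in[0,1]$ and $a\neq0$. The limit depends only on $f^t$, $s$ and $a$.
\end{thm}

The argument of \cite{Se1} composes the flow with a small shift, so as to remove all fixed points outside $B$. It does not apply here, because an exceptional point can undo any shift. We use instead the following spectral version of Biran's Lagrangian barriers \cite{Bi}.

\begin{defn}
A compact set $\Delta\subset M$ is an \emph{$\epsilon$-barrier} if $|\rho(H;1)|\le\epsilon$ for every $H$ which vanishes on a neighborhood of $[0,1]\times\Delta$.
\end{defn}

We construct two $n$-dimensional barriers which meet only inside $B$, and move them off the exceptional set. A flow which keeps the first barrier away from the second outside $B$ is a product of two flows, each supported in the complement of a barrier.

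\subsubsection{{\bf A Lipschitz estimate at the critical exponent}}
Let $Q_R=(-R,R)^{2n}$. Below, $C_n$ denotes constants depending only on $n$.

\begin{thm}\label{T3}
Every $\phi\in Ham_c(Q_R)$ satisfies
$$\Vert\phi\Vert_\gamma\le C_n\,R\,D_n(Id,\phi).$$
\end{thm}

The exponent $n$ cannot be increased; see Example \ref{sharp2}.

\begin{cor}\label{Sob}
Let $0<s\le1$ and $n<sp<\infty$. There is a constant $C=C(n,s,p)$ such that every $\phi\in Ham_c(Q_R)$ satisfies
$$\Vert\phi\Vert_\gamma\le C\,R\,\Vert\phi-Id\Vert_{W^{s,p}(\R^{2n})}^{p/(p+n)}.$$
\end{cor}

\begin{rem}
On closed manifolds our results are not complete. They concern paths, they keep the hypothesis of \cite{Se1} that the Hamiltonians vanish on a ball, and they leave open the case $d=n$. They also do not cover all closed manifolds. Rationality and monotonicity are used only to construct barriers in Proposition \ref{barriers}.
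\end{rem}

\section{{\bf Proofs of Theorems \ref{T1} and \ref{T2}}}\label{closed}

Let $N_r(\Delta)$ be the $r$-neighborhood of $\Delta$. We say that a compact set $\Delta$ is \emph{$d$-thin} if $vol(N_r(\Delta))\le Cr^d$ for some $C$ and all $r>0$. The theorems follow from the next two propositions.

\begin{prop}[Two barriers]\label{two}
Let $\Delta_1,\Delta_2$ be $\epsilon$-barriers, and suppose that $G,H$ vanish on $B$. If
\begin{equation}\label{disj}
\phi^t_H(\Delta_1\setminus B)\cap\phi^t_G(\Delta_2\setminus B)=\emptyset\qquad\text{for all }t\in[0,1],
\end{equation}
then $|\rho(H;a)-\rho(G;a)|\le2\epsilon$ for all $a\ne0$.
\end{prop}

\begin{prop}[Thin barriers]\label{barriers}
Let $M$ be rational and monotone, $\epsilon>0$ and $0<d<n$. Then $M$ contains a $d$-thin $\epsilon$-barrier which is a finite union of immersed submanifolds of dimension at most $n$.
\end{prop}

We first deduce the theorems, and prove the propositions afterwards.

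\subsection{{\bf Placing the barriers}}
Choose functions $F_1,\dots,F_m$ whose differentials span every cotangent space of $M$, and let $\theta_v$ be the time-one map of $\sum v_iF_i$. Fix a closed ball $V\subset\R^m$ centered at $0$, so small that $v\mapsto\theta_v(x)$ is a submersion on a neighborhood of $V$ for every $x\in M$.

\begin{lem}\label{avoid}
If $\Sigma$ is $d$-thin, there is a constant $C$ such that for every $E\subset M$ the set $\{v\in V:\theta_v(\Sigma)\cap E\ne\emptyset\}$ has outer measure at most $C\,\HC^d(E)$.
\end{lem}

\begin{proof}
The maps $\theta_v^{-1}=\theta_{-v}$ have a common Lipschitz constant $L$. If $\theta_v(\Sigma)$ meets the ball of radius $r$ about $x$, then $\theta_{-v}(x)\in N_{Lr}(\Sigma)$. The submersion $v\mapsto\theta_{-v}(x)$ pushes Lebesgue measure on $V$ to a measure whose density is bounded independently of $x$. So these $v$ form a set of measure at most $Cr^d$. Now sum over a cover of $E$.
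\end{proof}

\begin{lem}\label{countable}
Let $O$ be a connected symplectic manifold, $B\subset O$ a non-empty open set and $K\subset O$ a countable compact set. Then $\psi(K)\subset B$ for some $\psi\in Ham_c(O)$.
\end{lem}

\begin{proof}
We use transfinite induction on the Cantor-Bendixson rank of $K$, the empty set being trivial. The last non-empty derived set of $K$ is finite, so some $\psi_1\in Ham_c(O)$ moves it into the interior of a small closed ball $B_0\subset B$. Since $K$ is countable, we can adjust the radius so that $\partial B_0$ misses $\psi_1(K)$. Then $\psi_1(K)\setminus B_0$ is a compact set of smaller rank in the connected manifold $O\setminus B_0$. By induction, an element of $Ham_c(O\setminus B_0)$ moves it into $B\setminus B_0$.
\end{proof}

\begin{proof}(Theorems \ref{T1} and \ref{T2})
Let $\Delta$ be an $\frac{\epsilon}{2}$-barrier as in Proposition \ref{barriers}. By Sard's theorem there is a $w\in V$ such that each of the submanifolds making up $\theta_w(\Delta)$ is transverse to each of those making up $\Delta$. The compact set $\Delta\cap\theta_w(\Delta)$ is then countable. Lemma \ref{countable} provides $\psi$ such that
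$$\Delta_1=\psi(\Delta),\qquad\Delta_2=\psi\theta_w(\Delta)$$
meet only in $B$. Put $\Delta_j^v=\theta_v(\Delta_j)$. These sets are $\frac\epsilon2$-barriers by property (2), and $\Delta_1^v\cap\Delta_2^v\subset B$ for all $v$ in a smaller closed ball $V'\subset V$. Lemma \ref{avoid}, applied to $\Delta_1\cup\Delta_2$, gives $\eta>0$ such that
\begin{equation}\label{miss}
\HC^d(E)<\eta\quad\Longrightarrow\quad(\Delta_1^v\cup\Delta_2^v)\cap E=\emptyset\ \text{ for some }v\in V'.
\end{equation}

{\bf Theorem \ref{T1}.} By compactness there is $\delta>0$ such that, for all $v\in V'$ and all $t$, the sets $\phi^t_G(\Delta^v_1\setminus B)$ and $\phi^t_G(\Delta^v_2\setminus B)$ are more than $\delta$ apart. We may assume $\delta^d<\eta$. If $D_d(\phi_G^t,\phi_H^t)<\delta$, then the two flows are $\delta$-close outside a set $E$ with $\HC^d(E)<\eta$. Choose $v$ by (\ref{miss}). Then (\ref{disj}) holds for $\Delta_1^v,\Delta_2^v$, and Proposition \ref{two} gives the result.

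{\bf Theorem \ref{T2}.} Take $E$ with $\HC^d(E)<\eta$ as in the definition of quasi-uniform convergence, and choose $v$ by (\ref{miss}). On $[0,1]\times(\Delta^v_1\cup\Delta^v_2)$ the limit is continuous, and it is injective for each $t$. Hence the distance between $f^t(\Delta_1^v\setminus B)$ and $f^t(\Delta_2^v\setminus B)$ has a positive lower bound. For large $i,j$, condition (\ref{disj}) therefore holds for $H_i,H_j$, and so also for $H_i^s,H_j^s$. This gives
$$|\rho(H_i^s;a)-\rho(H^s_j;a)|\le\epsilon\qquad\text{for all }s\text{ and }a.$$
As $\epsilon$ is arbitrary, the sequence is uniformly Cauchy. Two sequences with the same limit $f^t$ can be interlaced, by taking unions of exceptional sets, so they give the same value.
\end{proof}

\subsection{{\bf Proof of Proposition \ref{two}}}
Let $P=\bar G\#H$. It vanishes on $B$, and by (\ref{disj}) the compact sets
$$X=\{(t,\phi_P^t(x)):t\in[0,1],\ x\in\Delta_1\setminus B\},\qquad Y=[0,1]\times(\Delta_2\setminus B)$$
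are disjoint. Choose a smooth function $\chi$ on $[0,1]\times M$ which equals $1$ near $X$ and $0$ near $Y$, and set $K=\chi P$.

Both $K$ and $P$ vanish on $B$. It follows that $K$ vanishes near all of $[0,1]\times\Delta_2$, and that $K=P$ near the whole trace of $\Delta_1$ under $\phi^t_P$. Consequently $\phi_K^t=\phi^t_P$ near $\Delta_1$, and
$$L=\bar K\#P=(P-K)\circ\phi^t_K$$
vanishes near $[0,1]\times\Delta_1$. The Hamiltonians $\bar K$ and $\bar L$ vanish near $\Delta_2$ and $\Delta_1$ as well. Since $P=K\#L$ and $\bar P=\bar L\#\bar K$, the triangle inequality gives $\rho(P;1)\le2\epsilon$ and $\rho(\bar P;1)\le2\epsilon$. We conclude by applying it again to $H=G\#P$ and $G=H\#\bar P$. \qed

\subsection{{\bf Proof of Proposition \ref{barriers}}}
After rescaling we may assume that $\omega$ has integral periods. We will quote two results.

\medskip\noindent
{\bf The Biran-Giroux decomposition} (\cite{Bi}; \cite{Gi}, Theorem 3 and Corollaries 5, 9).
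{\it For every large $k$ there are a symplectic submanifold $W\subset M$ of codimension two and a Weinstein domain $(F,\lambda)$ whose interior is identified with $(M\setminus W,\omega)$. The complement in $M$ of the skeleton $\Delta$ of $F$ is a standard symplectic disk bundle of area $1/k$ over $W$.}

\medskip
The last statement provides a smooth proper function $r:M\setminus\Delta\to[0,1/k)$ with zero set $W$. Its Hamiltonian flow rotates the fibers with period $1$, and in each fiber the disk $\{r\le c\}$ has area $c$. This structure comes from identifying $F\setminus\Delta$, by the Liouville flow, with the negative half of the symplectization of $\partial F$. It is therefore still present if the Liouville form is changed away from $\partial F$.

\medskip\noindent
{\bf Modification near a zero} (\cite{CE}, Proposition 12.12).
{\it Near a non-degenerate zero of its Liouville field, a Weinstein structure can be replaced by any local Weinstein model of the same index. This can be done by a homotopy of Weinstein structures which is supported in a small neighborhood of the zero and creates no new zeros.}

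\medskip
Choose $\mu>0$ with $n/(1+\mu)=d$. We apply this modification at each zero, followed by Moser's argument to restore the symplectic form. We may then assume that near a zero of index $q\le n$ the Liouville field is, in Darboux coordinates,
$$Z=\sum_{i\le q}\big(-\mu x_i\partial_{x_i}+(1+\mu)y_i\partial_{y_i}\big)+\frac12\sum_{i>q}\big(x_i\partial_{x_i}+y_i\partial_{y_i}\big).$$
The skeleton $\Delta$ is the union of the stable manifolds of the finitely many zeros, and these have dimension at most $n$.

\medskip
{\bf Step 1. $\Delta$ is $d$-thin.}
Give $F$ a metric which is Euclidean in the above coordinates on small neighborhoods of the zeros. In these neighborhoods the flow $Z^t$ expands tangent vectors at exponential rate at most $1+\mu$. Outside them the Lyapunov function increases at a definite rate, so the total time which a trajectory spends outside them is uniformly bounded. Hence
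$$\Vert DZ^t\Vert\le Ce^{(1+\mu)t}$$
along every trajectory segment in $F$ of duration $t\geq 0$.

Let $\sigma_0=dist(\Delta,\partial F)$. For small $\sigma>0$ define $t$ by $C\sigma e^{(1+\mu)t}=\sigma_0$. A point of $N_\sigma(\Delta)$ is joined to the invariant set $\Delta$ by a curve of length less than $\sigma$, and this curve cannot reach $\partial F$ before time $t$. Thus $N_\sigma(\Delta)\subset Z^{-t}(F)$. Since $Z^{-t}$ multiplies $\omega$ by $e^{-t}$,
$$vol(N_\sigma(\Delta))\le e^{-nt}\,vol(F)=C'\sigma^{n/(1+\mu)}=C'\sigma^d.$$

{\bf Step 2. If $k>2(n+|\tau|)$, then $\Delta$ is an $\frac nk$-barrier.}
This is a comparison of action and index. Such comparisons have been used to prove rigidity of skeleta in \cite{TV,BSV,JK}; we need a version with an explicit bound.

Let $h:[0,1/k)\to[0,\infty)$ be smooth, convex and compactly supported. We regard $h(r)$ as a Hamiltonian on $M$. Its $1$-periodic orbits are the points outside $\{h>0\}$, the points of $W$, and the fiber circles on which $h'$ is a non-zero integer. Give the constant orbits their trivial cappings, and cap the others by multiples of fiber disks. For an orbit at level $r$ put
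$$j=-h'(r),\qquad b=h(r)+jr,$$
and put $j=b=0$ on $\Delta$. With these cappings the action is $-b$. The tangent line of $h$ at $r$ lies below $h$, so $0\le b\le j/k$.

The mean index is $\pm2j$. On $W$ this holds because the linearized flow rotates the normal line through the angle $2\pi j$. Along a fiber circle, the linearized flow is a unipotent shear composed with the linearization of $j$ turns of the circle action. The shear contributes nothing, and the index of the loop is found by shrinking the circle to the center of its fiber.

Attaching a sphere of area $N\in\mathbb{Z}$ changes the action by $-N$ and the mean index by $\pm2\tau N$. By property (5) there are therefore an orbit and an integer $N$ with
$$\rho(h;1)=-b-N,\qquad j\le n+|\tau||N|.$$
If $N=0$, then $|\rho(h;1)|\le n/k<\frac12$. If $N\ne0$, then $b\le j/k<|N|/2$, and so $|\rho(h;1)|>\frac12$. The same alternative holds for $sh$, $0\le s\le1$. By continuity in $s$ we get $|\rho(h;1)|\le n/k$. Reversing the signs gives $|\rho(-h;1)|\le n/k$.

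A Hamiltonian $H$ which vanishes near $\Delta$ satisfies $-h\le H\le h$ for some $h$ as above. Monotonicity of $\rho$ now gives $|\rho(H;1)|\le n/k$. The proposition follows by taking $k$ large. \qed

\begin{exmp}\label{sharp}
Theorems \ref{T1} and \ref{T2} fail for $d>n$. Let $\Delta$ be a $1$-barrier from Proposition \ref{barriers}, and let $B$ be a ball whose closure misses $\Delta$. Let $H_i$ be autonomous, supported in $N_{1/i}(\Delta)$ and equal to $-i$ near $\Delta$. For large $i$ it vanishes on $B$. As $\Delta$ is compact and has Hausdorff dimension at most $n$, we have $\HC^d(N_{1/i}(\Delta))\to0$. So the flows converge to the identity, both for $D_d$ and $d$-quasi-uniformly. But $H_i+i$ vanishes near $\Delta$, and hence
$$\rho(H_i;1)=\rho(H_i+i;1)+i\ge i-1.$$
\end{exmp}

\begin{exmp}
The limit in Theorem \ref{T2} can be discontinuous when $1<d<n$. Away from $B$, take parallel circles $c_m$ converging to a circle $c$. Surround them by disjoint tubes $U_m$ which miss $c$ and whose radii satisfy $\sum r_m^{d-1}<\infty$. Let $K_m$ be supported in $U_m$ and rotate $c_m$ by half a turn. The flows of $K_1+\dots+K_i$ are eventually independent of $i$ outside $\bigcup_{m>m_0}U_m$, a set of content at most $C\sum_{m>m_0}r_m^{d-1}$. They converge $d$-quasi-uniformly to a family of bijections whose time-one map is discontinuous along $c$.
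\end{exmp}

\section{{\bf The case of $\R^{2n}$: a Lipschitz estimate}}\label{euclid}

The proof of Theorem \ref{T3} is based on Viterbo's idea \cite{V} of composing $\phi$ with translations. The composition now has fixed points, which come from the exceptional set. We do not remove them. Instead we insert a flow of small spectral norm which makes their actions very negative. The use of such an auxiliary flow is in the spirit of Seyfaddini's spectral killers \cite{Se2}.

\subsection{{\bf Lagrangian grids}}
Write $z=(z_1,\dots,z_n)$ with $z_j=(x_j,y_j)\in\R^2$. Let $\Gamma_1,\dots,\Gamma_n$ be translates of the planar grid $(\ell\mathbb{Z}\times\R)\cup(\R\times\ell\mathbb{Z})$. We call the components of their complements \emph{cells}. The product $\Lambda=\Gamma_1\times\dots\times\Gamma_n$ is a union of Lagrangian planes.

Let $g_j,A:\R^2\to[0,1]$ be smooth and compactly supported. Assume that $supp(g_j)$ misses $\Gamma_j$ and that $A=1$ near every $supp(g_j)$. Define
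\begin{equation}\label{G}
G(z)=\sum_{j=1}^n g_j(z_j)\prod_{l\ne j}A(z_l).
\end{equation}

\begin{lem}\label{grid}
\begin{enumerate}
\item[(a)] For each $z$ there is an index $j$ such that the coordinate $x_j$ varies by at most $\ell$ along the $G$-trajectory of $z$.
\item[(b)] $\rho(\phi_G^T)\le C_n\ell^2$ for all $T\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Points outside $supp(G)$ do not move. If $z\in supp(G)$, then $z_j\in supp(g_j)$ for some $j$. Near such points the $j$-th component of $X_G$ is a multiple of $X_{g_j}$, so $z_j$ stays in its cell.

(b) Sort the cells of $\Gamma_j$ into nine classes according to their row and column modulo $3$. This splits $G$ into $9n$ terms. They Poisson commute, because in each plane the nine parts of $g_j$ and the function $A$ do. The support of one term is displaced by the translation $x_j\mapsto x_j+3\ell/2$. On the rows concerned, this translation is generated by a $3\ell$-periodic function of $y_j$ of absolute value at most $2\ell^2$, which can be cut off far away. So each support has displacement energy at most $4\ell^2$, and (b) follows from the triangle inequality.
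\end{proof}

\subsection{{\bf Proof of Theorem \ref{T3}}}
Fix $\delta>D_n(Id,\phi)$ and put $\ell=8\delta$. We will show that $\rho(\phi^{\pm1})\le C_nR\ell$. If $\ell\ge R$, this follows from the displacement energy of $Q_R$. So assume $\ell<R$.

\medskip
{\bf Step 1. Choice of the grid.}
The set $E=\{z:|\phi(z)-z|>\delta\}$ can be covered by balls with $\sum r_i^n<(2\delta)^n$. If the $\Gamma_j$ are translated independently and uniformly at random, then $\Lambda$ meets a given ball of radius $r$ with probability at most $(4r/\ell)^n$. These probabilities have sum less than $1$, so we can choose $\Lambda$ disjoint from $E$. In particular $\Lambda$ misses the compact set
$$E'=\{z:|\phi(z)-z|\ge2\delta\}\subset Q_R.$$

On each cell of $\Gamma_j$ which meets $[-R,R]^2$, let $g_j$ be a bump function which is non-increasing along rays from the center and equals $1$ except very near the boundary. Set $g_j=0$ on the other cells. Let $A$ equal $1$ on $[-2R,2R]^2$ and be supported in $(-3R,3R)^2$, and define $G$ by (\ref{G}). Then $G$ is supported in $Q_{3R}$, and on the invariant set $Q_{2R}$ it equals $\sum g_j(z_j)$. Since $E'$ is compact and misses $\Lambda$, the bumps can be chosen so that $G\ge1$ on $E'$.

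\medskip
{\bf Step 2. The action of the auxiliary flow.}
Let $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$. Define the action of a trajectory of a Hamiltonian $H$, closed or not, to be $-\int H\,dt-\int\lambda$. It is additive under concatenation. We claim that a $G$-trajectory of duration $T$ which passes through $E'$ has action at most
\begin{equation}\label{act}
-T+C,\qquad\text{with } C \text{ independent of } T.
\end{equation}
The first term of the action is at most $-T$, because $G$ is conserved. For the second, consider a coordinate $z_j$ which moves in a cell with center $c$. Let $\lambda_c$ be the translate of $\frac12(x\,dy-y\,dx)$ centered at $c$. Then
$$\lambda_c(X_{g_j})=-\tfrac12(z_j-c)\cdot\nabla g_j\ge0.$$
The two primitives differ by the differential of a function which is bounded on the cell. This proves (\ref{act}).

\medskip
{\bf Step 3. Translations.}
Let $F(z)=\chi(z/L)\sum y_j$, where $\chi$ is a fixed cutoff function equal to $1$ near the origin, and let $\tau_s$ be its flow. We take $L$ to be a large multiple of $R$, depending only on $n$, so that the following hold.
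\begin{itemize}
\item For $0\le s\le6R$, $\tau_s$ acts on $Q_{3R}$ by adding $s$ to every $x_j$.
\item There are no non-constant orbits of period at most $6R$. Indeed, $X_F$ has Lipschitz constant $O(1/L)$, and periods are at least $2\pi$ divided by this constant \cite{Y}.
\item $\max|F|\le C_nR$.
\end{itemize}

Put $\kappa=\phi_G^T$, and for $2\ell\le s\le6R$ consider
$$\psi_s=\tau_s\,\phi\,\kappa.$$
A fixed point $z$ of $\psi_s$ outside $Q_{3R}$ is fixed by $\tau_s$. It is thus a critical point of $F$, with action $-sF(z)$.

Suppose next that $z\in Q_{3R}$ is fixed, and let $w=\kappa(z)$. Then $x_j(\phi(w))=x_j(z)-s$ for every $j$. By Lemma \ref{grid}(a), $|x_j(w)-x_j(z)|\le\ell$ for some $j$. Hence $|\phi(w)-w|\ge s-\ell\ge2\delta$, so $w\in E'$. The contributions of $\phi$ and $\tau_s$ to the action of $z$ are bounded independently of $z$, $s$ and $T$. By (\ref{act}) we may fix $T$ so large that all these fixed points have negative action.

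Since $\rho\ge0$, it follows that $\rho(\psi_s)/s$ is a critical value of $-F$. It depends continuously on $s$, so by Sard's theorem it is constant on $[2\ell,6R]$.

For $s=6R$ the map $\tau_s$ displaces $Q_{3R}$. If we deform $\phi\kappa$ to the identity in $Ham_c(Q_{3R})$, then all fixed points of the composition with $\tau_{6R}$ remain critical points of $F$, with unchanged actions. Therefore $\rho(\psi_{6R})=\rho(\tau_{6R})\le6R\max|F|$. We conclude that $\rho(\psi_{2\ell})\le2\ell\max|F|$. By Lemma \ref{grid}(b),
$$\rho(\phi)\le\rho(\tau_{2\ell}^{-1})+\rho(\psi_{2\ell})+\rho(\kappa^{-1})\le4\ell\max|F|+C_n\ell^2\le C_nR\ell.$$

{\bf Step 4. The inverse.}
Nothing is known about the content of $\phi(E)$, so we cannot simply replace $\phi$ by $\phi^{-1}$. We keep the same $G$ and use $\psi_s=\tau_s\,\kappa\,\phi^{-1}$. If $z\in Q_{3R}$ is fixed and $w=\phi^{-1}(z)$, then $x_j(\phi(w))=x_j(\kappa(w))+s$ for every $j$. So again $w\in E'$, and (\ref{act}) applies to the $G$-trajectory starting at $w$. The rest of Step 3 is unchanged and gives $\rho(\phi^{-1})\le C_nR\ell$. \qed

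\begin{exmp}\label{sharp2}
For $d>n$ the spectral norm on $Ham_c(Q_2)$ is not continuous with respect to $D_d$. Fix a non-zero function $H_0$ supported in $Q_1$ with $-1\le H_0\le0$, and let $c=\rho(\phi^1_{H_0})>0$. Tile $[-1,1]^2$ by cells so small that the bound in Lemma \ref{grid}(b) is at most $c/2$. Let $A$ equal $1$ on $[-1,1]^2$ and be supported in its $\eta$-neighborhood. Let $g_j$ be supported in the cells of the tiling, and equal to $1$ at those of their points which are at distance at least $\eta$ from the grid. Put
$$P=\prod_jA(z_j),\qquad K=\prod_j(A-g_j)(z_j).$$
These functions Poisson commute, $-P\le H_0$, and $0\le P-K\le G$. Hence
$$c\le\rho(\phi^1_{-P})\le\rho(\phi^1_{-K})+\rho(\phi^1_{-G})\le\rho(\phi^1_{-K})+\tfrac c2.$$
As $\eta\to0$, the support of $K$ shrinks to a compact subset of $\Lambda$. So $D_d(Id,\phi^1_{-K})\to0$, while $\Vert\phi^1_{-K}\Vert_\gamma\geq c/2$.
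\end{exmp}

\section{{\bf Application to Sobolev norms}}\label{sobolev}

Corollary \ref{Sob} follows from Theorem \ref{T3} and the classical comparison between Hausdorff content and Sobolev capacity, whose short proof we include.

\begin{proof}(Corollary \ref{Sob})
Let $u=\phi-Id$. Let $\nu$ be the measure with density $|u|^p+|Du|^p$ if $s=1$, and with density
$$|u(z)|^p+\int\frac{|u(z)-u(w)|^p}{|z-w|^{2n+sp}}\,dw$$
if $s<1$. Its total mass is $\Vert u\Vert^p_{W^{s,p}}$. By the Poincar\'e inequality, the averages of $u$ over $B(z,r)$ and $B(z,r/2)$ differ by at most $Cr^{s-2n/p}\,\nu(B(z,r))^{1/p}$. The average over $B(z,1)$ has norm at most $C\nu(B(z,1))^{1/p}$.

Suppose that $\nu(B(z,r))\le\beta r^n$ for all $r\le1$. Since $s>n/p$, summing over dyadic radii gives $|u(z)|\le C\beta^{1/p}$. Take $\beta=(\delta/C)^p$. Then every point of $\{|u|>\delta\}$ is the center of a ball of radius $r\le1$ whose $\nu$-measure exceeds $\beta r^n$. Vitali's covering lemma gives
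$$\HC^n(\{|u|>\delta\})\le C\,\delta^{-p}\,\Vert u\Vert_{W^{s,p}}^p.$$
It follows that $D_n(Id,\phi)\le C\Vert u\Vert_{W^{s,p}}^{p/(p+n)}$, and Theorem \ref{T3} completes the proof.
\end{proof}

\end{document}
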